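\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ex}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

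\begin{document}
\begin{center}
{\Large\bf Betti Numbers of Shifted Complexes\\[3pt]
and Tensor Products of Circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A conjecture going back to Aramova, Herzog, and Hibi asserts that the
graded Betti numbers of a simplicial complex \(\Delta\) and of its
symmetric, exterior, and combinatorial shifts satisfy
\(\beta(\Delta)\le\beta(\Delta^s)\le\beta(\Delta^e)\le\beta(\Delta^c)\).
We decide the three comparisons in this chain that were left open.
The inequality \(\beta(\Delta)\le\beta(\Delta^e)\) holds over every
infinite field.  Both \(\beta(\Delta^s)\le\beta(\Delta^e)\) and
\(\beta(\Delta^s)\le\beta(\Delta^c)\) fail in every dimension at least
two, and already on ten vertices.  The same complexes give a negative
answer to Kalai's question whether symmetric shifting always shifts
at least as far as exterior shifting.  They come from dependent sets in
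represented tensor products of three or more circuits.  For graphs, the
whole chain holds when exterior shifting is performed in
characteristic two.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let \(\Delta\) be a simplicial complex with vertex set
\([n]=\{1,\ldots,n\}\), and let \(\F\) be an infinite field.
Write \(\beta_{i,j}(\Delta)\) for the graded Betti numbers of its
Stanley--Reisner ideal over \(\F\), and
\(\beta(\Delta)\le\beta(\Gamma)\) if
\(\beta_{i,j}(\Delta)\le\beta_{i,j}(\Gamma)\) for all \(i,j\).
There are three standard ways to replace \(\Delta\) by a shifted
complex with the same face numbers: the symmetric shift \(\Delta^s\),
formed in characteristic zero; the exterior shift \(\Delta^e\), formed
over \(\F\); and a combinatorial shift \(\Delta^c\), which depends on
a sequence of choices.  Since the work of Aramova, Herzog, and Hibi
\cite{ahh-shifting}, it has been conjectured that, in characteristic zero,
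\begin{equation}\label{eq:chain}
 \beta(\Delta)\le\beta(\Delta^s)\le\beta(\Delta^e)\le\beta(\Delta^c);
\end{equation}
see \cite{herzog-survey}, \cite[Chapter~11]{herzog-hibi}, and the
introduction of \cite{murai-hibi}.  The first inequality is proved in
\cite{ahh-shifting}.  Murai and Hibi \cite{murai-hibi} proved the last
one, and also \(\beta(\Delta)\le\beta(\Delta^c)\).  To our knowledge,
the middle inequality has remained open, as have its consequences
\(\beta(\Delta)\le\beta(\Delta^e)\) and
\(\beta(\Delta^s)\le\beta(\Delta^c)\).  We decide all three.

A closely related question of Kalai \cite[Problem~3]{kalai-shifting}
asks whether \(\Delta^s\) is always at least as far shifted as
\(\Delta^e\).  We follow the convention of \cite{herzog-hibi}, in which
faces move towards large labels; Kalai's labels run in the opposite
direction.  For distinct \(k\)-sets \(F,G\), put \(F\prec G\) if the
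largest element of their symmetric difference lies in \(F\).  Write
\(\Gamma<_k\Gamma'\) if the \(\prec\)-first \(k\)-set that is a face of
exactly one of the two complexes is a face of \(\Gamma\).  In its
lexicographic form, the question is whether \(\Delta^e<_k\Delta^s\) is
impossible.

\begin{maintheorem}
Let \(\F\) be an infinite field.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Every simplicial complex \(\Delta\) satisfies
\(\beta(\Delta)\le\beta(\Delta^e)\).
\item For every \(k\ge3\), there are a \((k-1)\)-dimensional complex
\(\Delta\) on \(k(k+2)\) vertices and a combinatorial shift
\(\Delta^c\), both independent of \(\F\), such that
\[
 \beta_{k+1,2k+1}(\Delta^e)=\beta_{k+1,2k+1}(\Delta^c)=0
 <\beta_{k+1,2k+1}(\Delta^s)
\]
and \(\Delta^e<_k\Delta^s\).  For \(k=3\), there is also such a complex
on ten vertices.
\item If \(\dim\Delta\le1\), then \(\beta(\Delta^s)\le\beta(\Delta^c)\)
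for every combinatorial shift \(\Delta^c\).  If, in addition,
\(\operatorname{char}(\F)=2\), then
\(\beta(\Delta^s)\le\beta(\Delta^e)\).
\end{enumerate}
\end{maintheorem}

Thus \eqref{eq:chain} is false and Kalai's question has a negative
answer, although the conjectured upper bound for \(\beta(\Delta)\) by
exterior shifting is true.  By part~(iii), dimension two is the
smallest possible for a counterexample involving \(\Delta^c\), or
involving \(\Delta^e\) in characteristic two.  We do not settle the
comparison of \(\Delta^s\) and \(\Delta^e\) for graphs in other
characteristics.

Kalai introduced both algebraic shifts and observed that they differ
for \(K_{3,3}\), in the direction allowed by \eqref{eq:chain}
\cite{kalai-shifting}.  Both preserve extremal Betti numbers
\cite{ahh-shifting,aramova-herzog}.  Betti numbers over the exterior
algebra can only increase on passing to an initial ideal
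\cite{ahh-gotzmann}.  By a formula of Aramova, Avramov, and Herzog
\cite{aah}, this gives the inequality in part~(i) for certain positive
combinations of the numbers \(\beta_{i,j}\).

For graphs, the two shifts record generic rigidity and
hyperconnectivity \cite{kalai-hyperconnectivity,kalai-shifting}.
Crespo Ruiz and Santos conjectured that the rigidity matroid is always
the freer of the two, and proved this for bipartite graphs
\cite[Conjecture~4.3]{crespo-santos}; the planar case is studied further
by Tyomkyn \cite{tyomkyn-plane}.  Brakensiek, Dhar, Gao, Gopi, and Larson
\cite{brakensiek} restated that conjecture as a comparison between
symmetric and wedge products of generic vectors, and checked it in
small rank.  Tyomkyn \cite{tyomkyn-not-maximal} recently showed that
generic tensor products of uniform matroids need not be maximal among
abstract tensor products.

The proof of part~(ii) is phrased using the represented tensor products of
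Fu, Ma, and Wang \cite{fu-ma-wang}.  They use unique representability
to show that a Kronecker product of binary matroids is independent of
the chosen matrices, and they find a sharp change between two circuit
factors, whose product is cographic, and three, whose product is
nonregular.  Any \(r+1\) generic linear forms in \(r\) variables form a
circuit.  Hence each dependency in a product of circuits gives a
relation among products of generic linear forms, which constrains
\(\Delta^s\).  With two factors, the same sets are also dependent for
exterior shifting; see Remark~\ref{rem:two-factors}.  With three or
more factors, Propositions~\ref{prop:dependent} and
\ref{prop:specified-compressions} give a set for which this fails.
For part~(i), we restrict a Koszul complex to a number of variables
for which it splits into the chain complexes of the induced
subcomplexes of one given size.  This makes each individual Betti number
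semicontinuous.  Part~(iii) rests on a cancellation in a determinant
modulo two.

Section~\ref{sec:preliminaries} fixes notation and lists the published
results that we use.  Section~\ref{sec:constructions} expresses the
shifts through ranks of products and gives the two constructions.
The comparison theorems, including the Main Theorem, are proved in
Section~\ref{sec:comparison}.  Section~\ref{sec:compressions} contains
the explicit compressions needed for part~(ii).

\section{Preliminaries and basic properties}\label{sec:preliminaries}
All fields are infinite, and every complex on \([n]\) contains all
singletons.  A list of vectors in \(\F^r\) is in \emph{general
position} if any \(r\) or fewer of them are linearly independent.
This is a nonempty Zariski open condition.  We use repeatedly that the
rank of a matrix with polynomial entries is largest on a nonempty open
set, and that two nonempty open subsets of \(\F^m\) meet.

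\subsection{Complexes and shifting}
For \(W\subseteq[n]\), let \(\Delta_W\) be the induced subcomplex.
Let \(\cN_k(\Delta)\) be the family of nonfaces of size \(k\), and call
\(\Delta\) \emph{full below \(k\)} if it has no smaller nonface.  For a
family \(\cN\) of subsets of \([n]\), put
\[
 m_r(\cN)=|\{N\in\cN:N\subseteq[r]\}|.
\]
A complex is \emph{shifted} if \((N\setminus\{b\})\cup\{a\}\) is a
nonface whenever \(N\) is a nonface, \(b\in N\), \(a\notin N\), and
\(a<b\).

Let \(V=\F^n\) have basis \(e_1,\ldots,e_n\).  The nonfaces of
\(\Delta\) generate monomial ideals
\(I_\Delta\subseteq\F[x_1,\ldots,x_n]\) and
\(J_\Delta\subseteq\Ex V\).  Initial ideals are taken in the reverse
lexicographic order with \(x_1>\cdots>x_n\) and \(e_1>\cdots>e_n\).
The generic initial ideal \(\gin(I)\) is the common value of
\(\ini(gI)\) for \(g\) in a nonempty open subset of \(\GL_n\).
The \emph{exterior shift} is defined by
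\(J_{\Delta^e}=\gin(J_\Delta)\).  The \emph{symmetric shift} is defined
over \(\QQ\): the ideal \(I_{\Delta^s}\) is generated by the images of
the minimal generators of \(\gin(I_\Delta)\) under the injective map
\begin{equation}\label{eq:sigma}
 x_{i_1}x_{i_2}\cdots x_{i_k}\longmapsto
 x_{i_1}x_{i_2+1}\cdots x_{i_k+k-1}\qquad(i_1\le\cdots\le i_k).
\end{equation}

For \(a<b\), the \emph{compression} \(C_{a,b}\) of a family \(\cN\)
replaces each member \(N\) with \(b\in N\) and \(a\notin N\) by
\((N\setminus\{b\})\cup\{a\}\), unless the latter set is already in
\(\cN\).  All other members are fixed.  A \emph{combinatorial shift}
\(\Delta^c\) is obtained by compressing the family of all nonfaces
repeatedly, in any order, until no compression changes it.  The process
terminates because each change lowers the sum of the labels.

For the next three facts, see \cite[Chapters~7, 8, and~11]{herzog-hibi}.
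The second is Hochster's formula, and the third is a special case of
the resolution of squarefree stable ideals in \cite{ahh-squarefree}.

\begin{fact}\label{fact:shifting}
Each of \(\Delta^s,\Delta^e,\Delta^c\) is a shifted complex on \([n]\)
with the same number of faces of each size as \(\Delta\).  The Betti
numbers of a shifted complex do not depend on the field.
\end{fact}

\begin{fact}\label{fact:hochster}
For \(i\ge0\) and \(w\ge1\),
\[
 \beta_{i,w}(\Delta)=\sum_{W\subseteq[n],\ |W|=w}
 \dim\widetilde H_{w-i-2}(\Delta_W;\F).
\]
\end{fact}

\begin{fact}\label{fact:stable}
If \(\Gamma\) is shifted and full below \(k\), then
\[
 \beta_{i,i+k}(\Gamma)=\sum_{N\in\cN_k(\Gamma)}\binom{\max N-k}{i}.
\]
\end{fact}

\subsection{Represented tensor products}
For \(r\ge2\), the circuit matroid \(U_{r,r+1}\) is binary.  It is
represented over every field by
\[
 D_r=[I_r\mid-\boldsymbol1_r],
\]
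whose columns sum to zero, and equally by any \(r+1\) vectors in
general position in \(\F^r\).  Let \(E_1,\ldots,E_k\) be sets of size
\(r+1\), and label the columns of the \(j\)-th copy of \(D_r\) by
\(E_j\).  The \emph{represented tensor product}
\(T_{\F}(E_1,\ldots,E_k)\) is the column matroid of
\(D_r\otimes\cdots\otimes D_r\), with ground set
\(E_1\times\cdots\times E_k\).  We use two results of Fu, Ma, and Wang
\cite[Propositions~2.1 and~3.5]{fu-ma-wang}, the second only in
Remark~\ref{rem:two-factors}.

\begin{fact}\label{fact:invariance}
The labelled matroid \(T_{\F}(E_1,\ldots,E_k)\) is unchanged when the
factors \(D_r\) are replaced by arbitrary \(\F\)-representations of
\(U_{r,r+1}\).
\end{fact}

\begin{fact}\label{fact:cographic}
The matroid \(T_{\F}(E_1,E_2)\) is the bond matroid of the complete
bipartite graph with parts \(E_1,E_2\).
\end{fact}

\subsection{Product ranks and compressions}
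Let \(\cN\) be a family of \(k\)-subsets of \([n]\), and let \(r\ge1\).
Given \(\boldsymbol v_1,\ldots,\boldsymbol v_n\in\F^r\), form for each
\(N\in\cN\) the products
\[
 \prod_{a\in N}\boldsymbol v_a\in\Sym^k\F^r,\qquad
 \bigwedge_{a\in N}\boldsymbol v_a\in\Ex^k\F^r.
\]
Let \(\sym^{\F}_r(\cN)\) and \(\ext^{\F}_r(\cN)\) be the largest
dimensions of their respective spans, over all choices of the vectors.
The relevant minors are integer polynomials in the coordinates, so
\begin{equation}\label{eq:characteristic}
 \sym^{\F}_r(\cN)\le\sym^{\QQ}_r(\cN).
\end{equation}
The following lemma is a form of the argument of Murai and Hibi
\cite{murai-hibi}.  We include its short proof.

\begin{lemma}\label{lem:compression}
If \(\cN'\) is obtained from \(\cN\) by a sequence of compressions, then
\(m_r(\cN')\le\ext^{\F}_r(\cN)\) for \(1\le r\le n\).
\end{lemma}
\begin{proof}
Taking \(\boldsymbol v_1,\ldots,\boldsymbol v_r\) to be a basis gives
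\(m_r(\cN')\le\ext^{\F}_r(\cN')\).  It remains to show that one
compression \(C_{a,b}\) cannot increase \(\ext^{\F}_r\).

Choose vectors attaining \(\ext^{\F}_r(C_{a,b}\cN)\), and denote their
wedge products by \(\boldsymbol v_N\).  For \(t\ne0\), replace
\(\boldsymbol v_b\) by \(\boldsymbol v_a+t\boldsymbol v_b\).  The new
product for \(N\) is \(\boldsymbol v_N\) if \(b\notin N\), and
\(t\boldsymbol v_N\) if \(a,b\in N\).  In the remaining case it is
\(\pm\boldsymbol v_{N'}+t\boldsymbol v_N\), where
\(N'=(N\setminus\{b\})\cup\{a\}\).  Hence the span of the new products
for \(\cN\) is generated by \(\boldsymbol v_N\) for the members fixed
by \(C_{a,b}\), and by \(\pm\boldsymbol v_{N'}+t\boldsymbol v_N\) for
the members that are moved.  At \(t=0\), this list consists of the old
products for \(C_{a,b}\cN\), up to sign.  For all but finitely many
\(t\), its rank is at least its rank at zero.
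\end{proof}

\section{Reduction to product ranks and constructions}
\label{sec:constructions}
Theorem~\ref{thm:reduction} turns the comparison of the two algebraic
shifts into a comparison of product ranks.  We then construct the
families used in part~(ii) of the Main Theorem and the complex used in
part~(i).

\subsection{Reduction to product ranks}
The reduction uses a standard property of the reverse lexicographic
order.

\begin{theorem}\label{thm:reduction}
Let \(\Delta\) be full below \(k\), and put \(\cN=\cN_k(\Delta)\).
For \(1\le r\le n\),
\[
 m_r(\cN_k(\Delta^e))=\ext^{\F}_r(\cN),\qquad
 m_{r+k-1}(\cN_k(\Delta^s))=\sym^{\QQ}_r(\cN).
\]
\end{theorem}
\begin{proof}
In either algebra, a monomial of degree \(k\) in the first \(r\)
variables is larger than every monomial of degree \(k\) involving a
later variable.  Let \(U\) be a space of forms of degree \(k\).
Row reduction shows that the number of initial monomials of \(U\) in
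the first \(r\) variables is the dimension of the image of \(U\) when
all later variables are set to zero.

The degree-\(k\) parts of \(I_\Delta\) and \(J_\Delta\) are spanned by
the monomials indexed by \(\cN\).  A generic coordinate change followed
by this substitution sends the variables to generic vectors in
dimension \(r\).  The numbers of degree-\(k\) monomials in the first
\(r\) variables in \(\gin(J_\Delta)\) and \(\gin(I_\Delta)\) are
therefore \(\ext^{\F}_r(\cN)\) and \(\sym^{\QQ}_r(\cN)\), respectively.
This proves the first identity.  Since \(\gin(I_\Delta)\) vanishes in
degrees below \(k\), the map \eqref{eq:sigma} is a bijection from its
degree-\(k\) monomials to those of \(I_{\Delta^s}\).  It raises the
largest index by \(k-1\), which gives the second identity.
\end{proof}

\subsection{A construction from circuit factors}
\begin{lemma}\label{lem:transfer}
Let \(r\ge2\), let \(E_1,\ldots,E_k\subseteq[n]\) have size \(r+1\), and
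let \(\mathcal T\) be dependent in \(T_{\QQ}(E_1,\ldots,E_k)\).  Suppose
that each tuple in \(\mathcal T\) has distinct entries and that distinct
tuples have distinct underlying sets.  Then the family \(\cN\) of these
sets satisfies \(\sym^{\QQ}_r(\cN)<|\cN|\).
\end{lemma}
\begin{proof}
Choose vectors \(\boldsymbol v_a\in\QQ^r\) in general position that
attain \(\sym^{\QQ}_r(\cN)\).  For each \(j\), those indexed by \(E_j\)
represent \(U_{r,r+1}\).  By Fact~\ref{fact:invariance}, the tensors
\(\boldsymbol v_{a_1}\otimes\cdots\otimes\boldsymbol v_{a_k}\) with
\((a_1,\ldots,a_k)\in\mathcal T\) are linearly dependent.  So are their
images under the multiplication map
\((\QQ^r)^{\otimes k}\to\Sym^k\QQ^r\).
\end{proof}

Fix \(k\ge3\), and regard \([2k]\) as the integers modulo \(2k\).
For \(i\in[2k]\), define the cyclic intervals
\[
 P_i=\{i+1,\ldots,i+k-1\},\qquad Q_i=\{i,\ldots,i+k-1\}.
\]
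Thus
\begin{equation}\label{eq:intervals}
 P_i\cup\{i\}=Q_i,\qquad P_i\cup\{i+k\}=Q_{i+1}.
\end{equation}
Let \(A_1,\ldots,A_k\) be \(k\)-subsets of \([n]\setminus[2k]\), not
necessarily distinct, and put \(A_{i+k}=A_i\).  The family
\begin{equation}\label{eq:family}
 \cN(A_1,\ldots,A_k)=\{P_i\cup\{a\}:i\in[2k],\ a\in A_i\}
\end{equation}
has \(2k^2\) members, each of size \(k\).

\begin{proposition}\label{prop:dependent}
The family \(\cN\) in \eqref{eq:family} satisfies
\(\sym^{\QQ}_{k+1}(\cN)<2k^2\).
\end{proposition}
\begin{proof}
Put \(E_j=\{j,j+k\}\cup A_j\), with \(j\) read modulo \(k\).  Each
\(E_j\) has \(k+2\) elements.  The interval \(P_i\) contains exactly one
element of \(E_j\) for each \(j\not\equiv i\pmod k\).  For
\(v\in E_i\), let \(\boldsymbol t(i,v)\) be the column of
\(D_{k+1}^{\otimes k}\) whose label has entry \(v\) in the factor
\(E_i\) and the elements of \(P_i\) in the other factors.  Likewise,
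\(Q_i\) has one element in each \(E_j\); let \(\boldsymbol q_i\) be the
corresponding column.

The columns of \(D_{k+1}\) sum to zero, so
\(\sum_{v\in E_i}\boldsymbol t(i,v)=0\).  By \eqref{eq:intervals}, this
reads
\[
 \boldsymbol q_i+\boldsymbol q_{i+1}+\sum_{a\in A_i}\boldsymbol t(i,a)=0.
\]
Multiply by \((-1)^i\) and sum over \(i\in[2k]\).  The terms
\(\boldsymbol q_i\) cancel, leaving
\[
 \sum_{i=1}^{2k}(-1)^i\sum_{a\in A_i}\boldsymbol t(i,a)=0.
\]
The underlying sets of these \(2k^2\) labels are the distinct members
of \(\cN\).  Apply Lemma~\ref{lem:transfer} with \(r=k+1\).
\end{proof}

For suitable sets \(A_j\), the same family can be compressed into its
first \(2k\) vertices.  The compressions are listed in
Section~\ref{sec:compressions}.

\begin{proposition}\label{prop:specified-compressions}
In each of the following cases, a sequence of compressions takes
\(\cN(A_1,\ldots,A_k)\) to a family of subsets of \([2k]\).
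\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item \(k\ge3\), \(n=k(k+2)\), and \(A_1,\ldots,A_k\) are pairwise
disjoint.
\item \(k=3\), \(n=10\), \(A_1=A_2=\{7,8,9\}\), and \(A_3=\{7,8,10\}\).
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:two-factors}
Two disjoint circuit factors do not separate the shifts in this way.
Let \(E_1,E_2\) be disjoint sets of size \(m=r+1\).  By
Fact~\ref{fact:cographic}, a dependent set of their product contains a
nonempty edge cut \((X\times Y)\cup(X'\times Y')\), where
\(E_1=X\sqcup X'\) and \(E_2=Y\sqcup Y'\).  Assign vectors in general
position in \(\F^m\) to \(E_1\cup E_2\), and use angle brackets for
spans.  We check that the wedge products on the cut are dependent.

If \(|X|+|Y|>m\), take a nonzero
\(\boldsymbol v\in\langle X\rangle\cap\langle Y\rangle\); expanding
\(\boldsymbol v\wedge\boldsymbol v=0\) gives a dependency.  The case
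\(|X'|+|Y'|>m\) is the same.  Otherwise \(|X|=|Y'|=s\) and
\(|X'|=|Y|=m-s\), and we may assume \(1\le s\le m/2\).  The space
\(Z=\langle X\cup Y'\rangle\) has dimension \(2s\) and meets each of
\(\langle X'\rangle,\langle Y\rangle\) in dimension at least \(s\).
The wedge product maps
\[
 \bigl(\langle X\rangle\otimes(\langle Y\rangle\cap Z)\bigr)\oplus
 \bigl((\langle X'\rangle\cap Z)\otimes\langle Y'\rangle\bigr),
\]
of dimension at least \(2s^2\), to \(\Ex^2Z\), of dimension \(2s^2-s\).
A nonzero element of the kernel is a dependency.
\end{remark}

\subsection{A Koszul construction for induced subcomplexes}
We need the following classical basis, which underlies the
interpolation lattices of Chung and Yao \cite{chung-yao}.

\begin{lemma}\label{lem:basis}
Let \(r\ge1\) and \(m\ge0\), and let \(\ell_1,\ldots,\ell_{r+m-1}\) be
in general position in \(L=\F^r\).  The products
\(\ell_G=\prod_{v\in G}\ell_v\), for \(|G|=m\), form a basis of
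\(\Sym^mL\).
\end{lemma}
\begin{proof}
View the \(\ell_v\) as linear forms on \(L^*\).  For each \(G\), the
\(r-1\) forms outside \(G\) have a common zero \(z_G\ne0\).  By general
position, no form in \(G\) vanishes there.  Thus
\(\ell_{G'}(z_G)\ne0\) exactly when \(G'=G\), and the products are
independent.  Their number is \(\binom{r+m-1}{m}=\dim\Sym^mL\).
\end{proof}

Fix \(1\le p\le w\le n\), and put \(L=\F^{\,n-w+1}\).  A linear map
\(\phi:V^*\to L\) determines the Koszul differential
\begin{gather*}
 \partial^\phi:\Ex^pV^*\otimes\Sym^{w-p}L
 \longrightarrow\Ex^{p-1}V^*\otimes\Sym^{w-p+1}L,\\
 \partial^\phi(\eta_1\wedge\cdots\wedge\eta_p\otimes f)
 =\sum_{s=1}^p(-1)^{s-1}\,
 \eta_1\wedge\cdots\widehat{\eta_s}\cdots\wedge\eta_p
 \otimes\phi(\eta_s)f.
\end{gather*}
For a subspace \(U\subseteq\Ex^pV\), with annihilator
\(U^\perp\subseteq\Ex^pV^*\), define
\[
 \kappa_w(U)=\max_\phi\ \rank
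 \bigl(\partial^\phi\big|_{U^\perp\otimes\Sym^{w-p}L}\bigr).
\]
Let \(\xi_1,\ldots,\xi_n\) be the basis dual to \(e_1,\ldots,e_n\), and
write \(\xi_F\) for the wedge product indexed by \(F\) in increasing
order.  For a complex \(\Gamma\), let \(b_p(\Gamma)\) be the rank over
\(\F\) of the augmented boundary map on the faces with \(p\) elements,
and put \(b_0(\Gamma)=0\).

\begin{proposition}\label{prop:koszul}
For every complex \(\Delta\) on \([n]\) and \(1\le p\le w\le n\),
\[
 \kappa_w\bigl((J_\Delta)_p\bigr)
 =\sum_{W\subseteq[n],\ |W|=w}b_p(\Delta_W).
\]
\end{proposition}
\begin{proof}
Suppose that the vectors \(\ell_v=\phi(\xi_v)\) are in general position.
If \(|F|=q\le w\), then the number of vertices outside \(F\) is
\[
 n-q=(n-w+1)+(w-q)-1.
\]
By Lemma~\ref{lem:basis}, the products \(\ell_{W\setminus F}\), for
\(F\subseteq W\) and \(|W|=w\), form a basis of \(\Sym^{w-q}L\).
Consequently, the elements
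\[
 [F,W]=\xi_F\otimes\ell_{W\setminus F}\qquad
 (F\subseteq W,\ |F|=q,\ |W|=w)
\]
form a basis of \(\Ex^qV^*\otimes\Sym^{w-q}L\).  For \(q=p\), those with
\(F\in\Delta\) form a basis of \((J_\Delta)_p^\perp\otimes\Sym^{w-p}L\).
If \(F=\{v_1<\cdots<v_p\}\), then
\[
 \partial^\phi[F,W]=\sum_{s=1}^p(-1)^{s-1}[F\setminus\{v_s\},W].
\]
In these bases, the restricted map is therefore the direct sum of the
boundary maps of the complexes \(\Delta_W\).  Its rank is the asserted
sum for every \(\phi\) in general position, and the maximum defining
\(\kappa_w\) is attained at such a \(\phi\).
\end{proof}

\section{Comparison theorems}\label{sec:comparison}
We prove the two positive comparisons first and then combine them with
the circuit construction.

\subsection{Initial ideals in the exterior algebra}
The coordinate change in the next theorem need not be generic.

\begin{theorem}\label{thm:exterior}
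Let \(\Delta\) be a complex on \([n]\), let \(g\in\GL(V)\), and define
\(\Gamma\) by \(J_\Gamma=\ini(gJ_\Delta)\).  Then
\(\beta(\Delta)\le\beta(\Gamma)\).
\end{theorem}
\begin{proof}
Fix \(1\le p\le w\le n\) and a subspace \(U\subseteq\Ex^pV\).
For \(h\in\GL(V^*)\), the definition of the differential gives
\[
 \partial^\phi\circ(\Ex^ph\otimes1)
 =(\Ex^{p-1}h\otimes1)\circ\partial^{\phi h}.
\]
As \(\phi\) ranges over all linear maps, so does \(\phi h\).  Hence
\begin{equation}\label{eq:kappa-invariant}
 \kappa_w(g'U)=\kappa_w(U)\qquad\text{for all }g'\in\GL(V).
\end{equation}

For \(t\ne0\), let \(\lambda_t\in\GL(V)\) multiply \(e_v\) by
\(t^{2^v}\).  Among exterior monomials of degree \(p\), a larger
monomial is multiplied by a smaller power of \(t\).  Choose a basis of
\(U\) with distinct initial monomials, apply \(\lambda_t\), and divide
each vector by its lowest power of \(t\).  The resulting vectors depend
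polynomially on \(t\), span \(\lambda_tU\) for \(t\ne0\), and form a
basis of \(\ini(U)\) at \(t=0\).  Their annihilators thus form an
algebraic family of subspaces of constant dimension.

Choose \(\phi\) attaining \(\kappa_w(\ini(U))\).  The rank of a fixed
linear map on such a family is, for all but finitely many \(t\), at
least its rank at \(t=0\).  Together with \eqref{eq:kappa-invariant},
this gives \(\kappa_w(U)\ge\kappa_w(\ini(U))\).  Take
\(U=g(J_\Delta)_p\), and apply \eqref{eq:kappa-invariant} and
Proposition~\ref{prop:koszul}.  We obtain
\begin{equation}\label{eq:boundary-ranks}
 \sum_{|W|=w}b_p(\Delta_W)\ge\sum_{|W|=w}b_p(\Gamma_W)
 \qquad(0\le p\le w),
\end{equation}
the case \(p=0\) being trivial.

Now let \(0\le i<w\le n\) and \(p=w-i-1\); the Betti numbers vanish
outside this range.  The ideals \(J_\Delta\) and \(J_\Gamma\) have the
same Hilbert function, so \(\Delta\) and \(\Gamma\) have the same
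number \(f\) of faces with \(p\) elements.  Each such face lies in
\(\binom{n-p}{w-p}\) sets of size \(w\).  By Fact~\ref{fact:hochster},
\[
 \beta_{i,w}(\Delta)=f\binom{n-p}{w-p}
 -\sum_{|W|=w}\bigl(b_p(\Delta_W)+b_{p+1}(\Delta_W)\bigr),
\]
and the same formula holds for \(\Gamma\).  The theorem follows from
\eqref{eq:boundary-ranks}.
\end{proof}

\subsection{Graphs in characteristic two}
The cancellation in the next lemma is of the kind that occurs for
Glynn's modular hyperdeterminants \cite{glynn} and in the anisotropy
method of Papadakis and Petrotou \cite{papadakis-petrotou}.

\begin{lemma}\label{lem:separating}
Let \(\operatorname{char}(\F)=2\), and let \(\cB\) be a linear space of
symmetric \(d\times d\) matrices over \(\F\), where \(d\ge1\).  Let
\(\cB_0\) be its subspace of matrices with zero diagonal.  There is a
nonzero \(\boldsymbol z\in\F^d\) such that
\[
 \dim\{B\in\cB:B\boldsymbol z=0\}\le\dim\cB_0.
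\]
\end{lemma}
\begin{proof}
Put \(m=\dim\cB-\dim\cB_0\).  If \(m=0\), any nonzero vector will do.
Otherwise choose \(B_1,\ldots,B_m\in\cB\) with independent diagonals.
After permuting coordinates, the matrix
\(H=(B_i(s,s))_{s,i\in[m]}\) is nonsingular.  Let \(f(\boldsymbol z)\)
be the determinant of the first \(m\) rows of
\([B_1\boldsymbol z\mid\cdots\mid B_m\boldsymbol z]\).  In characteristic
two, the coefficient of \(z_1\cdots z_m\) in \(f\) is
\[
 \sum_{\pi,\sigma}\ \prod_{i=1}^mB_i(\pi(i),\sigma(i)),
\]
where \(\pi,\sigma\) range over the permutations of \([m]\).  Since the
matrices are symmetric, the terms for \((\pi,\sigma)\) and
\((\sigma,\pi)\) cancel when \(\pi\ne\sigma\).  The remaining terms sum
to \(\det H\ne0\).  Choose \(\boldsymbol z\) with
\(f(\boldsymbol z)\ne0\).  Then \(\boldsymbol z\ne0\), and
\(B\mapsto B\boldsymbol z\) has rank at least \(m\) on \(\cB\).
\end{proof}

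\begin{theorem}\label{thm:graphs}
Let \(\operatorname{char}(\F)=2\), and let \(\cN\) be a family of
two-element subsets of \([n]\).  For every \(r\ge1\),
\[
 \ext^{\F}_{r+1}(\cN)\le\sym^{\F}_r(\cN)\le\sym^{\QQ}_r(\cN).
\]
\end{theorem}
\begin{proof}
Choose vectors \(\boldsymbol v_a\in\F^{r+1}\) attaining
\(\ext^{\F}_{r+1}(\cN)\).  Let \(\cB\) be the space of symmetric
bilinear forms \(B\) on \(\F^{r+1}\) with
\(B(\boldsymbol v_a,\boldsymbol v_b)=0\) for all \(\{a,b\}\in\cN\).
In characteristic two, the symmetric matrices with zero diagonal are
precisely the alternating forms.  Hence
\[
 \dim\cB_0=\binom{r+1}{2}-\ext^{\F}_{r+1}(\cN).
\]
Take \(\boldsymbol z\) as in Lemma~\ref{lem:separating}, and put
\(L=\F^{r+1}/\langle\boldsymbol z\rangle\).  The symmetric forms with
\(B\boldsymbol z=0\) are the linear functionals on \(\Sym^2L\), a space
of dimension \(\binom{r+1}{2}\).  Such a form lies in \(\cB\) exactly
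when it annihilates the images of the products
\(\boldsymbol v_a\boldsymbol v_b\) for \(\{a,b\}\in\cN\).  Therefore
\[
 \binom{r+1}{2}-\sym^{\F}_r(\cN)
 \le\dim\{B\in\cB:B\boldsymbol z=0\}\le\dim\cB_0.
\]
This is the first inequality, and the second is
\eqref{eq:characteristic}.
\end{proof}

\subsection{The Main Theorem and its consequences}
\begin{proof}[Proof of the Main Theorem]
Part~(i) is Theorem~\ref{thm:exterior} with \(g\) generic.

For~(ii), let \(\cN\) be either family in
Proposition~\ref{prop:specified-compressions}.  Let \(\Delta\) consist
of all subsets of \([n]\) with fewer than \(k\) elements and all
\(k\)-subsets outside \(\cN\).  This is a \((k-1)\)-dimensional complex
with \(\cN_k(\Delta)=\cN\).  By Fact~\ref{fact:shifting}, each of its
shifts is full below \(k\) and has \(2k^2\) nonfaces of size \(k\).

Apply the compressions of Proposition~\ref{prop:specified-compressions}
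to the nonfaces of \(\Delta\), and continue until the complex is
shifted.  A compression never increases the largest element of a set,
so \(m_{2k}(\cN_k(\Delta^c))=2k^2\).  Lemma~\ref{lem:compression} gives
\(\ext^{\F}_{2k}(\cN)=2k^2\).  By Theorem~\ref{thm:reduction} and
Proposition~\ref{prop:dependent},
\[
 m_{2k}(\cN_k(\Delta^e))=2k^2,\qquad
 m_{2k}(\cN_k(\Delta^s))=\sym^{\QQ}_{k+1}(\cN)<2k^2.
\]
Thus all nonfaces of size \(k\) of \(\Delta^e\) and \(\Delta^c\) lie in
\([2k]\), whereas some nonface of size \(k\) of \(\Delta^s\) has largest
element at least \(2k+1\).  Fact~\ref{fact:stable} with \(i=k+1\) gives
the stated Betti numbers.  Moreover, the \(k\)-sets not contained in
\([2k]\) form an initial segment of \(\prec\).  All of them are faces
of \(\Delta^e\), and at least one is not a face of \(\Delta^s\).  Hence
\(\Delta^e<_k\Delta^s\).

For~(iii), the complexes \(\Delta^s,\Delta^c\) and their Betti numbers
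do not depend on \(\F\), so we may assume that
\(\operatorname{char}(\F)=2\).  Put \(\cN=\cN_2(\Delta)\).
Lemma~\ref{lem:compression} and Theorems~\ref{thm:reduction} and
\ref{thm:graphs} give, for \(2\le r\le n\),
\[
 m_r(\cN_2(\Delta^c))\le\ext^{\F}_r(\cN)=m_r(\cN_2(\Delta^e))
 \le\sym^{\QQ}_{r-1}(\cN)=m_r(\cN_2(\Delta^s)).
\]
Let \(\Gamma\) be \(\Delta^e\) or \(\Delta^c\).  List the largest
elements of the nonedges of \(\Delta^s\), and those of \(\Gamma\), in
increasing order.  The lists have equal length, and the first is
termwise at most the second.  Fact~\ref{fact:stable} gives
\(\beta_{i,i+2}(\Delta^s)\le\beta_{i,i+2}(\Gamma)\) for all \(i\).

For a complex of dimension at most one with \(e\) edges,
Fact~\ref{fact:hochster} shows that only the numbers \(\beta_{i,i+2}\)
and \(\beta_{i,i+3}\) can be nonzero.  Summing Euler characteristics
over the induced subgraphs on \(w\ge3\) vertices gives
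\[
 \beta_{w-2,w}-\beta_{w-3,w}=(w-1)\binom nw-e\binom{n-2}{w-2}.
\]
The right side is the same for \(\Delta^s\) and \(\Gamma\).  The
inequality for \(\beta_{w-2,w}\) therefore implies the one for
\(\beta_{w-3,w}\), which proves~(iii).
\end{proof}

Together with \cite{ahh-shifting,murai-hibi}, this decides every
inequality implied by the conjecture.

\begin{corollary}
In characteristic zero, exactly four of the six comparisons implied by
\eqref{eq:chain} hold for all complexes and all combinatorial shifts,
namely those in
\[
 \beta(\Delta)\le\beta(\Delta^s),\qquad
 \beta(\Delta)\le\beta(\Delta^e)\le\beta(\Delta^c).
\]
\end{corollary}

\begin{example}
The ten-vertex complex \(\Delta\) has all edges, no tetrahedra, and all
triangles except the following eighteen:
\[
 \begin{array}{ll}
 P\cup\{a\},&P\in\{23,34,56,16\},\quad a\in\{7,8,9\},\\
 P\cup\{a\},&P\in\{12,45\},\quad a\in\{7,8,10\}.
 \end{array}
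\]
Here \(23\) abbreviates \(\{2,3\}\), and so on.  The eighteen missing
triangles of \(\Delta^e\) lie in \([6]\).  Since \(\Delta^e\) is
shifted, they are all the triples in \([6]\) other than \(356\) and
\(456\).  The numbers of missing triangles of \(\Delta^s\) in
\([3],[4],[5],[6]\) are at most \(1,4,10,17\), respectively.
Fact~\ref{fact:stable} now gives
\[
 \begin{array}{c|ccccc}
 i&0&1&2&3&4\\ \hline
 \beta_{i,i+3}(\Delta^e)&18&39&30&8&0\\
 \beta_{i,i+3}(\Delta^s)&18&\ge40&\ge33&\ge11&\ge1
 \end{array}
\]
so the conjectured inequality already fails for the linear first
syzygies.
\end{example}

\begin{remark}
By \cite{brakensiek}, the conjecture of Crespo Ruiz and Santos is
equivalent to the inequality
\(\ext^{\QQ}_{r+1}(\cN)\le\sym^{\QQ}_r(\cN)\) for all graphs \(\cN\)
and all \(r\).  Theorem~\ref{thm:graphs} proves it whenever the wedge
rank of \(\cN\) is the same in characteristics zero and two.  A
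counterexample among graphs would therefore need a hyperconnectivity
matroid that depends on the characteristic.  In contrast, the wedge
products for the families in
Proposition~\ref{prop:specified-compressions} are independent in every
characteristic.
\end{remark}

\section{Proof of Proposition~\ref*{prop:specified-compressions}}
\label{sec:compressions}
A compression \(C_{t,a}\) with \(t\le2k<a\) changes only members that
contain \(a\).  We remove the vertices outside \([2k]\) one at a time.

\subsection{Disjoint factors}
\begin{proof}[Proof of Proposition~\ref{prop:specified-compressions}\textup{(i)}]
The complement of \(Q_i\) in \([2k]\) is
\(Q_{i+k}=\{i+k\}\cup P_{i+k}\).  We shall replace the \(k\) members
\(P_i\cup\{a\}\), \(a\in A_i\), by the \(k\) \emph{target sets}
\(P_i\cup\{t\}\), \(t\in Q_{i+k}\).

The \(2k^2\) target sets are distinct.  Indeed, for \(t=i+k\), the
target is the interval \(Q_{i+1}\), which determines \(i\).  For
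\(t\in P_{i+k}\), the element \(t\) is not cyclically adjacent to
\(P_i\).  The target then consists of two maximal intervals, of sizes
\(k-1\ge2\) and \(1\), and these determine \(i\) and \(t\).

For each \(i\in[k]\), choose bijections
\[
 \tau:A_i\longrightarrow Q_{i+k},\qquad \tau':A_i\longrightarrow Q_i
\]
such that \(\tau^{-1}(i+k)\ne(\tau')^{-1}(i)\).  Every \(a\in A_i\) then
satisfies \(\tau(a)\in P_{i+k}\) or \(\tau'(a)\in P_i\).  Since the sets
\(A_1,\ldots,A_k\) are disjoint, \(a\) lies in exactly two members,
\(P_i\cup\{a\}\) and \(P_{i+k}\cup\{a\}\).

Suppose that \(\tau(a)\in P_{i+k}\).  The compression \(C_{\tau(a),a}\)
fixes the second member, which already contains \(\tau(a)\).  It
replaces the first by \(P_i\cup\{\tau(a)\}\), since that target has not
been used.  Next, \(C_{\tau'(a),a}\) replaces the second member by the
unused target \(P_{i+k}\cup\{\tau'(a)\}\).  If \(\tau(a)\notin P_{i+k}\),
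then \(\tau'(a)\in P_i\), and the same two compressions work in the
opposite order.  After every \(a\) has been treated, the family
consists of the target sets, all of which lie in \([2k]\).
\end{proof}

\subsection{The ten-vertex family}
\begin{proof}[Proof of Proposition~\ref{prop:specified-compressions}\textup{(ii)}]
The pairs \(P_1,\ldots,P_6\) are \(23,34,45,56,16,12\).  Apply the
following compressions, reading the left column first and then the
right.  For \(C_{t,a}\), the table lists the triples that are created.
Every other member containing \(a\) at that stage either contains \(t\)
or has its replacement already in the family.
\[
 \begin{array}{l|l@{\qquad\qquad}l|l}
 C_{3,9}&356,\ 136&C_{2,8}&245,\ 256,\ 126\\
 C_{4,9}&234&C_{6,8}&236,\ 346\\
 C_{5,9}&345&C_{1,7}&134,\ 156\\
 C_{1,10}&145&C_{5,7}&235,\ 125\\
 C_{4,10}&124&C_{6,7}&456\\
 C_{3,8}&123&C_{4,7}&146
 \end{array}
\]
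The resulting family consists of the eighteen triples in \([6]\) other
than \(135\) and \(246\).
\end{proof}

\end{document}
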